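\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\AT}{\mathcal{A}_\Theta}
\newcommand{\uK}{\underline{K}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}

\title{A spectral criterion for the stability of rotation relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

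\begin{abstract}
Let $\Theta=(\theta_{j,k})$ be an arbitrary real skew-symmetric $n\times n$ matrix. We determine when unitaries $v_1,\dots,v_n$ that almost satisfy $v_kv_j=e^{2\pi i\theta_{j,k}}v_jv_k$ are close to unitaries satisfying these relations exactly. This happens if and only if, at each extremal trace, the eigenvalue functions of matrix polynomials in the $v_j$ are uniformly close to those given by a trace on the noncommutative torus. The constants are uniform over a class containing all infinite dimensional unital simple separable $C^*$-algebras of tracial rank at most one, and all finite unital simple separable exact $\mathcal Z$-stable $C^*$-algebras. No non-degeneracy or injectivity is assumed.

For non-degenerate $\Theta$ the criterion reduces to finitely many index conditions. We also obtain a criterion for three almost commuting unitary matrices, and show that in nuclear purely infinite simple $C^*$-algebras the relations are stable for every $\Theta$.
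\end{abstract}

\section{Introduction}

Two almost commuting self-adjoint matrices are close to commuting ones, by a theorem of Lin \cite{Lin97}. Voiculescu showed that this fails for two unitary matrices and for three self-adjoint matrices \cite{V81,V83}. For two unitaries, the winding number of Exel and Loring \cite{ExL} is the only obstruction \cite{ELP,GL}. For three unitaries, the winding numbers of the pairs no longer suffice \cite{GL}.

The same problem can be posed for twisted commutation. Fix $n\ge2$ and a real skew-symmetric $n\times n$ matrix $\Theta=(\theta_{j,k})$. For $n$-tuples $v,w$ of unitaries put
\[
\df(v)=\max_{j,k}\|v_kv_j-e^{2\pi i\theta_{j,k}}v_jv_k\|,\qquad \|v-w\|=\max_j\|v_j-w_j\|.
\]
We call $v$ a \emph{$\Theta$-tuple} if $\df(v)=0$. The universal $\Theta$-tuple $u$ generates the noncommutative torus $\AT$, and $\Theta$ is \emph{non-degenerate} when $\AT$ is simple. After the case $n=2$ had been treated by Hua and Lin \cite{HL}, Hua and Wang proved the following.

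\begin{theorem}[{\cite[Section 5]{HW}}]\label{T_HW}
Let $n=3$ and let $\tau_0$ be a faithful trace on $\AT$. For every $\ep>0$ there are $\delta>0$ and $N$ with the following property. Let $v$ be a triple of unitaries in a unital simple separable $C^*$-algebra of tracial rank at most one. Suppose that $\df(v)<\delta$ and that, for all traces $\tau$,
\begin{gather}
\tfrac1{2\pi i}\tau\bigl(\log(v_kv_jv_k^*v_j^*)\bigr)=\theta_{j,k}\qquad(1\le j,k\le 3),\label{E_exel}\\
|\tau(v_1^{l_1}\cdots v_n^{l_n})-\tau_0(u_1^{l_1}\cdots u_n^{l_n})|<\delta\qquad(|l_1|,\dots,|l_n|\le N),\label{E_moment}
\end{gather}
where the branch of the logarithm is centred at $2\pi i\theta_{j,k}$. Then $v$ is within $\ep$ of a $\Theta$-tuple. If $\Theta$ is non-degenerate, \eqref{E_moment} can be omitted.
\end{theorem}

Chakraborty and Hua \cite{CH} extended this to every $n$ for strongly totally irrational $\Theta$, a special class of non-degenerate matrices. In the degenerate case \eqref{E_exel} is not sufficient, while the injectivity condition \eqref{E_moment} is not necessary. This leaves the following question.

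\medskip
\noindent(\textbf{Q}) \emph{For arbitrary $n$ and $\Theta$, which tuples with small defect are close to $\Theta$-tuples?}
\medskip

Our answer is in terms of eigenvalues. Let $\tau$ be a tracial state on $A$, extended without normalisation to matrices. A self-adjoint $a\in M_k(A)$ has a spectral measure $\mu_{\tau,a}$ of mass $k$, and an eigenvalue function
\[
\lambda_{\tau,a}(s)=\inf\{t:\mu_{\tau,a}(t,\infty)\le s\},\qquad 0\le s<k.
\]
Let $\mathcal P_N$ be the compact set of self-adjoint polynomials $f=\sum_\gamma a_\gamma\otimes\gamma\in M_k(\C[\mathbb F_n])$ that have $k\le N$, involve only words of length $|\gamma|\le N$, and satisfy $\sum(1+|\gamma|)\|a_\gamma\|\le1$. Define
\[
\Delta_N(v)=\sup_{\tau\in\partial_eT(A)}\ \inf_{\sigma\in T(\AT)}\ \max_{f\in\mathcal P_N}\ \|\lambda_{\tau,f(v)}-\lambda_{\sigma,f(u)}\|_\infty .
\]
Let $\mathcal C$ be the class of infinite dimensional unital simple separable $C^*$-algebras that have a trace, strict comparison, and complemented partitions of unity (Definition \ref{D_class}). It contains the infinite dimensional algebras of Theorem \ref{T_HW} and all finite unital simple separable exact $\mathcal Z$-stable algebras.

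\begin{theorem}\label{T_main}
Let $n$ and $\Theta$ be arbitrary. For every $\ep>0$ there are $\delta>0$ and $N$ such that, for every $A\in\mathcal C$, every $n$-tuple $v$ of unitaries in $A$ with
\[
\df(v)<\delta\quad\text{and}\quad\Delta_N(v)<\delta
\]
is within $\ep$ of a $\Theta$-tuple in $A$. Conversely, if $v$ is within $\ep$ of a $\Theta$-tuple, then $\df(v)\le4\ep$ and $\Delta_N(v)\le\ep$ for all $N$.
\end{theorem}

In particular, Theorem \ref{T_HW} extends to all $n$ and all $A\in\mathcal C$, and for every non-degenerate $\Theta$ finitely many index conditions are the complete obstruction (Corollary \ref{C_index}). For $n=3$, the conditions \eqref{E_exel} suffice only when $\Theta$ is non-degenerate (Example \ref{E_degenerate}).

The main step is a version of Weyl's theorem, that self-adjoint matrices with close eigenvalues have close unitary orbits, for tuples in finite factors. For matrices it gives the following.

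\begin{theorem}\label{T_matrix}
Let $n\le3$ and let $\Theta$ be rational. For every $\ep>0$ there are $\delta>0$ and $N$ with the following property. Let $v,w$ be $n$-tuples of unitary matrices of the same size with $\df(v),\df(w)<\delta$. If for every $f\in\mathcal P_N$ the ordered eigenvalues of $f(v)$ and $f(w)$ differ by less than $\delta$, then $\|UvU^*-w\|<\ep$ for some unitary $U$.
\end{theorem}

Thus three almost commuting unitary matrices are nearly commuting precisely when they are nearly isospectral to a commuting triple.

The closest earlier results concern \emph{full} maps. S.~Hua and White \cite{HWh} proved uniqueness for full maps into norm ultraproducts of finite factors. Carri\'on, Gabe, Schafhauser, Tikuisis and White \cite{CGSTW} classified full maps into sequence algebras of simple $\mathcal Z$-stable algebras, which bears directly on non-degenerate $\Theta$ for a fixed algebra of that kind. Fullness is what an injectivity condition supplies, and our task is to do without it. We use the stable uniqueness theorem of Lin and Dadarlat--Eilers \cite{Lin02,DE1,DE2}, and the trace-kernel method of \cite{MS,Sch,CGSTW}.

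Section 2 collects definitions and quoted theorems. Section 3 describes $\AT$ over its centre. Section 4 proves the Weyl theorem, and Section 5 proves Theorem \ref{T_main}. Section 6 removes the injectivity condition in the purely infinite case, a possibility raised in \cite[Section 6]{HW}.

\section{Preliminaries}

Traces are tracial states, and $\omega$ is a free ultrafilter on $\mathbb N$. A homomorphism is \emph{full} if it sends every nonzero element to an element generating the target as an ideal. We write $\precsim$ for Cuntz subequivalence, $\uK$ for total $K$-theory, and $\mathcal R$ for the hyperfinite II$_1$ factor. We use freely that
\begin{equation}\label{E_weyl}
\|\lambda_{\tau,a}-\lambda_{\tau,b}\|_\infty\le\|a-b\|,\qquad \|f(v)-f(w)\|\le\|v-w\|\quad(f\in\mathcal P_N).
\end{equation}

For a unital $A$ with a trace, $A_\omega$ is the norm ultrapower and
\[
J_A=\{(a_k)\in A_\omega:\lim_\omega\sup_{\tau\in T(A)}\tau(a_k^*a_k)=0\},\qquad A^\omega=A_\omega/J_A .
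\]
\emph{Limit traces} on these algebras are those of the form $\lim_\omega\tau_k(a_k)$ with $\tau_k\in T(A)$.

\begin{definition}\label{D_class}
$A$ has \emph{strict comparison} if $a\precsim b$ whenever $a,b\in M_k(A)_+$ satisfy $\mu_{\tau,a}(0,\infty)<\mu_{\tau,b}(0,\infty)$ for all $\tau\in T(A)$.

A separable $A$ has \emph{complemented partitions of unity} (CPoU, \cite{CETWW}) if the following holds. Whenever $a_1,\dots,a_r\in A_+$ and $\sup_\tau\min_i\tau(a_i)<\gamma$, there are projections $p_i\in A^\omega\cap A'$ with sum $1$ such that $\tau(p_ia_i)\le\gamma\tau(p_i)$ for all limit traces $\tau$.
\end{definition}

\begin{example}
CPoU is automatic when there is only one trace, and in general it follows from uniform property $\Gamma$ \cite{CCE}. So $\mathcal C$ contains the following infinite dimensional unital simple separable algebras.
\begin{enumerate}
\item Those with a unique trace and strict comparison.
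\item Those that are finite, exact and $\mathcal Z$-stable \cite{Ror,Haa,CETWW}.
\item Those of tracial rank at most one. They are tracially approximately divisible \cite[Theorem 5.4]{Lin07}. Hence every matrix algebra embeds unitally in $A^\omega\cap A'$, which gives property $\Gamma$, and they have strict comparison \cite{FLL}. (Their quasitraces are traces, since this is true of the approximating subalgebras.)
\end{enumerate}
\end{example}

In the next four theorems $Q$ is a unital separable nuclear $C^*$-algebra.

\begin{theorem}[{\cite{Connes}; see \cite[Proposition 1.1]{Sch}}]\label{T_connes}
Every trace on $Q$ is induced by a unital homomorphism $Q\to\mathcal R$. Two unital homomorphisms from $Q$ to a tracial ultraproduct of finite factors are unitarily equivalent if they induce the same trace.
\end{theorem}

\begin{theorem}[\cite{RS,DL}]\label{T_uct}
Suppose that $Q$ satisfies the UCT and $K_*(Q)$ is finitely generated. For unital $F$, an element of $KK(Q,F)$ that acts as zero on $\uK(Q)$ is zero. For separable $I_m$ we have $\operatorname{Ext}(Q,\bigoplus I_m)=\bigoplus\operatorname{Ext}(Q,I_m)$.
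\end{theorem}

\begin{theorem}[\cite{DE1,DE2}]\label{T_DE}
Let $\iota:Q\to F$ be unital and full, and let $\mathcal H$ be a countably generated Hilbert $F$-module. Let $\alpha,\alpha':Q\to\mathcal L(\mathcal H)$ be homomorphisms that agree modulo $\mathcal K(\mathcal H)$, with $[\alpha,\alpha']=0$ in $KK(Q,F)$. Given a finite set $\mathcal F\subset Q$ and $\ep>0$, there are $r$ and a unitary $U\in1+\mathcal K(\mathcal H\oplus F^r\oplus F^r)$ such that
\[
\|U(\alpha(a)\oplus\iota(a)^{\oplus r}\oplus0)U^*-\alpha'(a)\oplus\iota(a)^{\oplus r}\oplus0\|<\ep\qquad(a\in\mathcal F).
\]
\end{theorem}

This is the stable uniqueness theorem of \cite{DE1} for the representation $(\iota\oplus0)^\infty$, followed by truncation of the unitary. That representation is absorbing by \cite[Theorem 2.22]{DE2}, applied to $Q\oplus\C\to M_2(F)$.

\begin{theorem}[\cite{EK}]\label{T_EK}
Let $0\to I\to\mathcal E\to Q\to0$ be a unital extension with $I$ separable and stable. Suppose that $\overline{eIe}$ is stable and full in $I$ for every $e\in\mathcal E_+\setminus I$. Then the extension is strongly unitarily equivalent to its sum with any unital trivial extension.
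\end{theorem}

\section{The noncommutative torus over its centre}

From now on $C=\AT$, and $u^l=u_1^{l_1}\cdots u_n^{l_n}$ for $l\in\Z^n$. Let $l^{(1)},\dots,l^{(d)}$ be a basis of $\{l\in\Z^n:\Theta l\in\Z^n\}$. The centre of $C$ is $C(X)$, where $X=\R^d/\Z^d$ has the coordinate functions $u^{l^{(i)}}$. We give $X$ the maximum metric, and call a finite union of closed cubes a \emph{polyhedron}. For closed $Y\subset X$ put $I_Y=C_0(X\setminus Y)C$ and $C_Y=C/I_Y$, and write $C_x=C_{\{x\}}$.

\begin{proposition}\label{P_structure}
\begin{enumerate}
\item Every ideal of $C$ is of the form $I_Y$. Each $C_x$ is simple and has a unique trace. If $\Theta$ is rational, the $C_x$ are matrix algebras of one size.
\item For a polyhedron $Y$, the algebra $C_Y$ is nuclear, satisfies the UCT and has finitely generated $K$-theory. Two traces on $C_Y$ that give the same mass to each component of $Y$ agree on $K_0(C_Y)$.
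\item If $\Theta$ is rational, $n\le3$ and $Y$ is a polyhedron, then $K_1(C_Y)$ is free.
\end{enumerate}
\end{proposition}

\begin{proof}
By the Morita equivalence theorems of Elliott and Li (see \cite{ElLi} and the proof of \cite[Proposition 5.9]{HW}), $C$ is a full corner of $M_r(C(X)\otimes D)$. Here $D=\C$ if $\Theta$ is rational, and otherwise $D$ is a simple noncommutative torus. The algebra $D$ is nuclear, satisfies the UCT, and has a unique trace and finitely generated $K$-theory \cite{Ph}. This gives (1) and the first part of (2). A trace on $C_Y$ is an integral of the traces on the fibres, and the fibrewise trace of a projection is locally constant. This gives the rest of (2).

In (3), $K_1(C_Y)\cong H^1(Y)\oplus H^3(Y)$. The first summand is free. The second is $\Z$ if $Y$ is the whole $3$-torus and is zero otherwise.
\end{proof}

Points of $X$ can be moved by small perturbations of the generators.

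\begin{lemma}\label{L_move}
There is $\kappa>0$ with the following property. Let $\sigma:C\to A$ be a unital homomorphism, and let $s_1,\dots,s_d$ be commuting self-adjoint elements of $A\cap\sigma(C)'$. Then there is a homomorphism $\sigma^s:C\to A$, depending continuously on $s$, with $\sigma^0=\sigma$ and
\[
\sigma^s(u^{l^{(i)}})=e^{2\pi is_i}\sigma(u^{l^{(i)}}),\qquad\|\sigma^s(u)-\sigma(u)\|\le\kappa\max_i\|s_i\|.
\]
\end{lemma}

\begin{proof}
Choose a linear map $T:\R^d\to\R^n$ with $\langle l^{(i)},Ts\rangle=s_i$, and put $\sigma^s(u_j)=e^{2\pi i(Ts)_j}\sigma(u_j)$.
\end{proof}

\begin{lemma}\label{L_spread}
Let $Y_0\subset X$ be closed and nonempty, and let $0<\eta<1/4$. There are a polyhedron $Y$ containing $Y_0$ in its interior, a finite set $S\subset Y_0$, functions $g_x:X\to[0,1]$ with $g_x(x)=1$ for $x\in S$, and a unital homomorphism $\beta:C_Y\to C_Y\otimes C[0,1]$ such that:
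\begin{enumerate}
\item $\|\beta(u)-u\otimes1\|\le2\kappa\eta$, and $\beta$ is homotopic to $a\mapsto a\otimes1$;
\item for nonzero $a\in C_Y$, the ideal generated by $\beta(a)$ contains $g_x\otimes g'$ for some $x\in S$ and some nonzero $g'\in C[0,1]_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Omega=[-\eta,\eta]^d$. Choose $S$ so that the interiors of the cubes $x+\Omega$, $x\in S$, cover $Y_0$, and let $Y=S+\Omega$. Choose continuous $h_x:X\to[0,1]$ with disjoint supports, such that $h_x$ is supported in $x+\Omega$ and equals $1$ near $x$. Choose continuous $g_x$ with $g_x(x)=1$ and $g_xh_x=g_x$. Let $c:[0,1]\to\Omega$ be a continuous surjection and set
\[
s(z,t)=\sum_{x\in S}h_x(z)\bigl(c(t)-(z-x)\bigr).
\]
By convexity, $z+rs(z,t)\in Y$ for $z\in Y$ and $0\le r\le1$. Apply Lemma \ref{L_move} to the map $C\to C_Y\otimes C[0,1]$, $a\mapsto a\otimes1$, and to $rs$. The resulting homomorphisms vanish on $I_Y$. Let $\beta$ be the one with $r=1$. Then (1) holds.

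The ideal generated by $a\ne0$ contains a nonzero $g\in C(Y)_+$, and $g$ is nonzero on some cube $x+\Omega$. Since $(g_x\otimes1)\beta(g)=g_x\otimes g(x+c(\cdot))$, we obtain (2).
\end{proof}

\section{A Weyl theorem in finite factors}

In this section either all the $M_m$, $m\in\mathbb N$, are II$_1$ factors, or they are all matrix algebras and $\Theta$ is rational. We call the second situation the \emph{matrix case}.

Let $\Tr$ be the trace on $M_m\bar\otimes B(\ell^2)$, equal to $1$ on minimal projections in the matrix case. Let $\mathcal K_m$ be the norm closed ideal generated by the finite projections, and let $B=\prod_\omega\mathcal K_m$ be the norm ultraproduct. Then $\prod_\omega M_m$ is a corner of $B$. We identify $M_k(B)$ with $B$ in order to form direct sums.

Let $G$ be the totally ordered group $\prod_\omega\R$, or $\prod_\omega\Z$ in the matrix case. A projection $e=(e_m)\in B$ has a size $[e]=(\Tr e_m)\in G$, and projections are compared by their sizes. For $b\in B_+$ and $t>0$, choose a positive representing sequence and put
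\[
\rk_t(b)=\bigl(\Tr\chi_{(t,\infty)}(b_m)\bigr)_m\in G.
\]
If $b\le b'$ and $s<t$, then $\rk_t(b)\le\rk_s(b')$ for any choice of representatives.

Homomorphisms $\phi,\psi:C\to B$ are \emph{isospectral} if
\[
\rk_t(\phi(a))\le\rk_s(\psi(a))\quad\text{and}\quad\rk_t(\psi(a))\le\rk_s(\phi(a))
\]
for all $k$, all $a\in M_k(C)_+$ and all $0<s<t$. Suppose that $\phi$ and $\psi$ are given by tuples $v^{(m)},w^{(m)}$ in $M_m$. By \eqref{E_weyl} and density, they are isospectral if $\lim_\omega\|\lambda_{f(v^{(m)})}-\lambda_{f(w^{(m)})}\|_\infty=0$ for all $f\in\bigcup_N\mathcal P_N$.

\begin{theorem}\label{T_weyl}
Let $\phi,\psi:C\to\prod_\omega M_m$ be isospectral unital homomorphisms. In the matrix case with $n\ge4$, assume also that the induced maps on $C/\ker\phi=C/\ker\psi$ agree on total $K$-theory. Then $\phi$ and $\psi$ are unitarily equivalent.
\end{theorem}

Different regions of $X$ may carry masses of different orders of magnitude. The proof passes through these orders one at a time, using the following ideals.

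For $q\ge0$ in $G$, write $s\ll q$ if $k|s|\le q$ for all $k\in\mathbb N$. Put
\[
L_q=\{b\in B:\rk_t(|b|)\ll q\text{ for all }t>0\}.
\]
This is a closed ideal, and $L_0=0$. We need three facts.
\begin{enumerate}
\item[(F1)] Every separable subset of $L_q$ lies in a corner $eBe$ with $[e]\ll q$.
\item[(F2)] For $\bar B=B/L_q$ we have $K_1(\bar B)=0$ and $K_0(\bar B)=G/\{s:s\ll q\}$, and projections have nonnegative classes. This group is divisible unless we are in the matrix case and $L_q=0$. For a projection $e\in B$, the inclusion $\bar e\bar B\bar e\subset\bar B$ is injective on $\uK$.
\item[(F3)] If $[e]=2q>0$, then $\bar e\bar B\bar e$ is the tracial ultraproduct of the finite factors $e_m\mathcal K_me_m$.
\end{enumerate}
For (F1), take suprema of spectral projections coordinatewise and apply a diagonal argument. For (F2), note that $eBe$ is a norm ultraproduct of finite factors. So $K_1(eBe)=0$, and $K_0(eBe)$ is the convex subgroup of $G$ generated by $[e]$. Now pass to directed unions and use the six-term sequence. It shows also that $K_1(\bar e\bar B\bar e)=0$ and that $K_0(\bar e\bar B\bar e)$ is a convex, hence pure, subgroup of the torsion-free group $K_0(\bar B)$. Finally, (F3) holds because $L_q\cap eBe$ consists of the sequences that tend to zero in the normalised $2$-norm.

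We write $\alpha\sim\alpha'$ if $\alpha=w\alpha'(\cdot)w^*$ for a partial isometry $w$ with $w^*w=\alpha'(1)$. A homomorphism into $B$ is \emph{liftable} if it is given by a sequence of homomorphisms into the $\mathcal K_m$. The \emph{spectrum of $\phi$ modulo $L_q$} is the closed set $Y$ with $\phi^{-1}(L_q)=I_Y$. Isospectral maps have the same spectrum modulo each $L_q$.

\begin{lemma}\label{L_contain}
Let $\phi:C\to B$ be a homomorphism, let $q>0$, and let $x$ lie in the spectrum of $\phi$ modulo $L_q$. Let $\sigma:C\to L_q$ be a homomorphism that factors through $C_x$, and let $b\in L_q$ be a projection. Then there is $w\in\phi(1)B$ with
\[
w^*w=\sigma(1),\qquad bw=0,\qquad\phi(a)w=w\sigma(a)\quad(a\in C).
\]
\end{lemma}

\begin{proof}
It suffices to find, for a given finite subset of $C$ containing $1$, an element $w\in\phi(1)B$ with $bw=0$ such that $w^*\phi(a)w$ is arbitrarily close to $\sigma(a)$ on that subset. Indeed, a diagonal argument then gives $w^*\phi(\cdot)w=\sigma$, and multiplicativity of $\sigma$ gives $\phi(a)w=w\sigma(a)$.

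Let $\pi$ be an irreducible representation of $C_x$. It is faithful, so every completely positive map $C_x\to M_k$ is a pointwise limit of sums of compressions of $\pi$. As $C_x$ is nuclear, $\sigma$ is therefore approximated by maps
\[
a\longmapsto\sum_{i,j=1}^r\langle\pi(a)\xi_j,\xi_i\rangle\,y_i^*y_j,
\]
where $y_i\in eB$ and $e$ is a finite direct sum of copies of $\sigma(1)$. Fix a unit vector $\xi$, with pure state $\zeta$ on $C$. By Kadison's transitivity theorem there are $c_i\in C$ with $\pi(c_i)\xi=\xi_i$.

Let $\gamma>0$. By excision \cite{AAP}, there is a positive contraction $g\in C$ with $\zeta(g)=1$ and $\|g(c_i^*ac_j-\zeta(c_i^*ac_j))g\|<\gamma$ for the given elements $a$. The hypothesis on $x$ shows that $\phi(g)$ has norm one modulo $L_q$. Thus the spectral projection $p$ of a representative of $\phi(g)$ for $(1-\gamma,\infty)$ is not in $L_q$, and so $[p]\ge r[b]+[e]$. The right support of each $b\phi(c_i)$, computed coordinatewise, has size at most $[b]$. Hence there is $s\in B$ with $s^*s=e$, $ss^*\le p$ and $b\phi(c_i)s=0$ for all $i$.

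Put $w=\sum_i\phi(c_i)sy_i$, so that $bw=0$. Since $\|\phi(g)s-s\|\le\gamma$, the element $w^*\phi(a)w$ differs by $O(\gamma)$ from $\sum_{i,j}\zeta(c_i^*ac_j)y_i^*y_j$, as required.
\end{proof}

\begin{lemma}\label{L_stable}
Let $0\le q'\le q$ with $L_{q'}\ne L_q$, and let $W$ be a nonempty polyhedron. Suppose that $\alpha,\alpha':C_W\to\bar B=B/L_{q'}$ agree on $\uK$, and that $\alpha\sim\alpha'$ modulo $L_q$. Then there is a liftable $\sigma:C_W\to L_q$ with $\alpha\oplus\sigma\sim\alpha'\oplus\sigma$ in $\bar B$.
\end{lemma}

\begin{proof}
Modulo $L_q$, the maps $\alpha\oplus0$ and $\alpha'\oplus0$ are conjugate by a unitary of the unitisation that is homotopic to $1$. This unitary lifts, so we may assume that $\alpha=\alpha'$ modulo $L_q$.

By (F1) there are projections $e_1\le e_2\le\dots\le e$ in $L_q$ such that $\bar e_1\bar B\bar e_1$ contains the range of $\alpha-\alpha'$, and $\bar e_{k+1}\bar B\bar e_{k+1}$ contains $\alpha(C_W)\bar e_k$ and $\alpha'(C_W)\bar e_k$. Enlarge $e$ so that $\bar e\ne0$. In the matrix case, also make the ranks of the coordinates of $e$ tend to infinity along $\omega$ and be divisible by the size of the fibres of $C$. There are then unital homomorphisms $\iota_m$ from $C_W$ to the coordinate corners of $e$, whose traces converge to a faithful trace. They come from Theorem \ref{T_connes}, or from sums of irreducible representations in the matrix case. They define a full unital map $\iota:C_W\to F=\bar e\bar B\bar e$.

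The maps $\alpha,\alpha'$ act by left multiplication on the countably generated Hilbert $F$-module $\mathcal H=\overline{\bigcup_k\bar e_kF}$. They agree modulo $\mathcal K(\mathcal H)=\overline{\bigcup_k\bar e_kF\bar e_k}$. After composition with $F\subset\bar B$, the class $[\alpha,\alpha']\in KK(C_W,F)$ acts on total $K$-theory as $\uK(\alpha)-\uK(\alpha')=0$. By (F2) and Theorem \ref{T_uct}, the class is zero.

Apply Theorem \ref{T_DE}. The difference estimated there lies in $\mathcal K(\mathcal H\oplus F^{2r})\subset M_{2r+1}(F)$, so the estimate also holds in $M_{2r+1}(\bar B)$. Fix a dense sequence $(a_i)$ in $C_W$. For each $j$ we obtain an integer $r_j$ and a contraction $w_j\in\bar B$ such that, for $i\le j$, both
\[
w_j(\alpha\oplus\iota^{\oplus r_j})(a_i)w_j^*-(\alpha'\oplus\iota^{\oplus r_j})(a_i)
\quad\text{and}\quad
w_j^*(\alpha'\oplus\iota^{\oplus r_j})(a_i)w_j-(\alpha\oplus\iota^{\oplus r_j})(a_i)
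\]
have norm less than $1/j$.

Choose representing sequences for $w_j$, $\alpha(a_i)$, $\alpha'(a_i)$, $q$ and $q'$. For $m$ in some set $\Omega_j\in\omega$, the $m$th coordinates of these $2j$ differences have norm at most $1/j$ off a projection of trace at most $q'_m/j$, and the $m$th coordinate of $r_j[e]$ is at most $q_m/j$. Choose $j(m)$ tending to infinity along $\omega$, with $m\in\Omega_{j(m)}$ for almost all $m$. Put $\sigma_m=\iota_m^{\oplus r_{j(m)}}$, and let $w$ have the same $m$th coordinate as $w_{j(m)}$. Then $\sigma(1)\in L_q$, and in $\bar B$ we have
\[
w(\alpha\oplus\sigma)w^*=\alpha'\oplus\sigma,\qquad w^*(\alpha'\oplus\sigma)w=\alpha\oplus\sigma .
\]
Cutting $w$ by the units of the two maps gives the required partial isometry.
\end{proof}

\begin{lemma}\label{L_cut}
Let $\phi,\psi$ be as in Theorem \ref{T_weyl}, let $q\ge0$, and let $W$ be a polyhedron, possibly empty. Suppose that $g\in C(X)_+$ equals $1$ off $W$, and that $\phi(g),\psi(g)\in eBe$ with $[e]=2q$. Then in $\bar B=B/L_q$ there are orthogonal decompositions
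\[
\bar\phi=\phi_1+\phi_2,\qquad\bar\psi=\psi_1+\psi_2
\]
such that $\phi_2\sim\psi_2$ have ranges in $\bar e\bar B\bar e$, while $\phi_1,\psi_1$ factor through $C_W$ and agree on $\uK(C_W)$.
\end{lemma}

\begin{proof}
By (F3), $\mathcal M=\bar e\bar B\bar e$ is a finite factor or zero. Choose $g_0:X\to[0,1]$ continuous with zero set $W$, and let $p\in\mathcal M$ be the support projection of $\bar\phi(g_0)$. For $a\in C$, the element $\bar\phi(ga)\in\mathcal M$ commutes with $\bar\phi(g_0)$, and hence with $p$. Since $\bar\phi(g)p=p$, it follows that $p$ commutes with $\bar\phi(C)$. Put $\phi_2=p\bar\phi$ and $\phi_1=\bar\phi-\phi_2$. Then $\phi_1(g_0)=0$, so $\phi_1$ factors through $C_W$. Decompose $\bar\psi$ in the same way.

For positive $b\in I_W$, isospectrality shows that $\bar\phi(b)$ and $\bar\psi(b)$ have the same distribution in $\mathcal M$. Taking $b=g_0^{1/k}a$ and letting $k\to\infty$, we see that $\phi_2$ and $\psi_2$ have the same trace. By Theorem \ref{T_connes}, $\phi_2\sim\psi_2$.

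Let $p'\in M_k(C_W)$ be a projection, and lift it to a positive contraction $a\in M_k(C)$. For $0<s<t<t'<1$, isospectrality gives the middle relation in
\[
\phi_1(p')+\chi_{(t',1]}(\phi_2(a))\precsim(\bar\phi(a)-t)_+\precsim(\bar\psi(a)-s)_+\precsim\psi_1(p')+\chi_{(s,1]}(\psi_2(a)).
\]
As $\phi_2\sim\psi_2$, this yields $[\phi_1(p')]-[\psi_1(p')]\le[\chi_{(s,t']}(\phi_2(a))]$ in $K_0(\bar B)$. Summing over $r$ disjoint intervals $(s,t']$, we get
\[
r\bigl([\phi_1(p')]-[\psi_1(p')]\bigr)\le k[\bar e]\qquad\text{for every }r .
\]
Since $[e]=2q$, the difference is at most $0$ in $G/\{s:s\ll q\}$. By symmetry, $\phi_1$ and $\psi_1$ agree on $K_0$.

By (F2), $K_1(\bar B)=0$ and $K_1(\bar B;\Z/k)=0$. If $K_0(\bar B)$ is divisible, then also $K_0(\bar B;\Z/k)=0$ and we are done. Otherwise we are in the matrix case and $L_q=0$. If $n\le3$, then $K_0(C_W;\Z/k)=K_0(C_W)/k$ by Proposition \ref{P_structure}, and again we are done. If $n\ge4$, write $\ker\phi=I_{Y_0}$. The algebra $\mathcal M$ is now finite dimensional, so $Y_0\setminus W$ is finite and $C_{Y_0\cap W}$ is a direct summand of $C_{Y_0}$. The maps $\phi_1,\psi_1$ are obtained by restricting $\phi,\psi$ to this summand, so they agree on $\uK$ by hypothesis.
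\end{proof}

\begin{proof}[Proof of Theorem \ref{T_weyl}]
Fix $0<\eta<1/4$. We shall find a unitary that conjugates $\psi(u)$ to within $4\kappa\eta$ of $\phi(u)$. The theorem then follows by a diagonal argument.

\emph{Step 1: the orders of magnitude.} Put $\rho_0=1\in C(X)$ and $q_1=[\phi(1)]$. Suppose that $q_i>0$ and $\rho_{i-1}$ have been defined, with $\rk_\eta(\phi(\rho_{i-1}))\ge q_i$. Then $\phi(\rho_{i-1})$ has norm at least $\eta$ modulo $L_{q_i}$. So there is a point $x_i$ in the spectrum of $\phi$ modulo $L_{q_i}$ with $\rho_{i-1}(x_i)\ge\eta$. Put
\[
\rho_i=\operatorname{dist}(\cdot,\{x_1,\dots,x_i\}),\qquad q_{i+1}=\min\{q_i,\rk_\eta(\phi(\rho_i))\}.
\]
The points $x_i$ are $\eta$-separated, so the process ends with $q_{k+1}=0$ for some $k$. Let $W_i=\{\rho_i\le2\eta\}$. These polyhedra increase, and $W_0=\emptyset$.

The functions $\rho_i$ decrease. Hence $\rk_t(\phi(\rho_i))\le q_{i+1}$ for $t>\eta$, and the same holds for $\psi$ by isospectrality. Let $g$ be a function of $\rho_i$ that is $0$ where $\rho_i\le3\eta/2$ and $1$ where $\rho_i\ge2\eta$. Then $\phi(g)$ and $\psi(g)$ lie in a corner of size $2q_{i+1}$. So Lemma \ref{L_cut} applies with $W=W_i$ and $q=q_{i+1}$, for $0\le i\le k$.

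\emph{Step 2: stable equivalence.} We construct liftable maps $\sigma_i:C_{W_i}\to L_{q_i}$ such that, for $0\le i\le k$,
\begin{equation}\label{E_induction}
\phi\oplus\sigma_1\oplus\dots\oplus\sigma_i\sim\psi\oplus\sigma_1\oplus\dots\oplus\sigma_i\quad\text{modulo }L_{q_{i+1}}.
\end{equation}
For $i=0$ this is Lemma \ref{L_cut} with $W=\emptyset$. Assume it for $i-1$. If $L_{q_{i+1}}=L_{q_i}$, take $\sigma_i=0$. Otherwise $q_{i+1}\ll q_i$. Decompose $\phi$ and $\psi$ modulo $L_{q_{i+1}}$ by Lemma \ref{L_cut}. The maps $\phi_2,\psi_2$ vanish modulo $L_{q_i}$. Therefore
\[
\alpha=\phi_1\oplus\sigma_1\oplus\dots\oplus\sigma_{i-1},\qquad\alpha'=\psi_1\oplus\sigma_1\oplus\dots\oplus\sigma_{i-1}
\]
are equivalent modulo $L_{q_i}$. They factor through $C_{W_i}$ and agree on its total $K$-theory. Lemma \ref{L_stable} provides $\sigma_i$, and adding $\phi_2\sim\psi_2$ gives \eqref{E_induction}. As $q_{k+1}=0$, we conclude that $\phi\oplus\sigma\sim\psi\oplus\sigma$ in $B$, where $\sigma=\sigma_1\oplus\dots\oplus\sigma_k$.

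\emph{Step 3: moving the added summand.} Choose a Borel map $W_i\to\{x_1,\dots,x_i\}$ that moves points by at most $2\eta$. Apply Lemma \ref{L_move} to each coordinate of $\sigma_i$, taking for $s$ the Borel functional calculus of the displacement. This gives a homomorphism $\sigma'$ with
\[
\sigma'(1)=\sigma(1),\qquad\|\sigma'(u)-\sigma(u)\|\le2\kappa\eta,
\]
which is an orthogonal sum of maps $\sigma'_l$ factoring through $C_{x_l}$. Only the $\sigma_i$ with $i\ge l$ contribute to $\sigma_l'$. Hence $\sigma'_l$ takes values in $L_{q_l}$.

\emph{Step 4: cancellation.} Take $\sigma$ orthogonal to $\psi$, and put $\pi=\psi+\sigma$ and $w_0=\sigma(1)$. By Step 2 there is an orthogonal decomposition $\pi=\phi'+w_3\sigma(\cdot)w_3^*$ with $\phi'\sim\phi$ and $w_3^*w_3=\sigma(1)$.

For each $l$, Lemma \ref{L_contain} gives a partial isometry $w_{1,l}\in\psi(1)B$ with initial projection $\sigma'_l(1)$ that intertwines $\sigma'_l$ with $\psi$. Apply the lemma again, to $\phi'$ and $b=w_{1,l}w_{1,l}^*$, to get $w_{2,l}\in\phi'(1)B$. On the ranges of $w_{1,l}$ and $w_{2,l}$, the algebra $\pi(C(X))$ acts by evaluation at $x_l$. So ranges belonging to different $l$ are orthogonal. Put $w_1=\sum_lw_{1,l}$ and $w_2=\sum_lw_{2,l}$. Then all four $w_i$ have initial projection $\sigma(1)$, consecutive ones have orthogonal ranges, and
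\[
\pi(a)w_i=w_i\sigma(a)\quad(i=0,3),\qquad\pi(a)w_i=w_i\sigma'(a)\quad(i=1,2).
\]
For $i=1,2,3$ consider the self-adjoint unitaries
\[
R_i=w_iw_{i-1}^*+w_{i-1}w_i^*+\pi(1)-w_iw_i^*-w_{i-1}w_{i-1}^*
\]
of $\pi(1)B\pi(1)$. The unitary $R_2$ commutes with $\pi$, and $R_1,R_3$ commute with each $\pi(u_j)$ to within $2\kappa\eta$. The product $U=R_3R_2R_1$ satisfies $Uw_0=w_3$, so $U\psi(1)U^*=\phi'(1)$. It follows that $\|U\psi(u)U^*-\phi'(u)\|\le4\kappa\eta$. Since $\phi'\sim\phi$ and $\phi(1)=\psi(1)$, this gives the required unitary in $\prod_\omega M_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T_matrix}]
Counterexamples for a fixed $\ep$, with $\delta=1/m$ and $N=m$, would define isospectral homomorphisms that are not unitarily equivalent. This contradicts Theorem \ref{T_weyl}.
\end{proof}

\begin{corollary}\label{C_factor}
For every $\ep>0$ there are $\delta>0$ and $N$ with the following property. If $v$ is a tuple of unitaries in a II$_1$ factor $M$ with $\df(v)<\delta$ and $\Delta_N(v)<\delta$, then there is a unital homomorphism $\Psi:C\otimes M_{2^\infty}\to M$ with $\|\Psi(u\otimes1)-v\|<\ep$.
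\end{corollary}

\begin{proof}
Suppose that $v^{(m)}$ in $M_m$ are counterexamples with $\delta=1/m$ and $N=m$. Let $\sigma_m\in T(C)$ witness $\Delta_m(v^{(m)})<1/m$. By Theorem \ref{T_connes} there are unital homomorphisms $\Psi_m:C\otimes M_{2^\infty}\to\mathcal R\bar\otimes\mathcal R\subset M_m$ inducing $\sigma_m$ on $C$. The homomorphisms from $C$ defined by $(v^{(m)})$ and $(\Psi_m)$ are isospectral. By Theorem \ref{T_weyl}, conjugates of the $\Psi_m$ give a contradiction.
\end{proof}

\section{Stability of rotation relations in $C^*$-algebras with strict comparison}

The proof of Theorem \ref{T_main} proceeds as follows. Corollary \ref{C_factor} solves the problem at each extremal trace, and CPoU combines these solutions into one in $A^\omega$. After a small perturbation this solution is full on some $C_Y$, and it lifts to $A_\omega$ without moving far from the given tuple. The lift provides tuples in $A$ that satisfy the hypotheses with much better constants, and we iterate.

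First we show that \eqref{E_exel} alone never suffices for a degenerate $3\times3$ matrix. In \cite{HW} this is shown for $\Theta=0$ in matrix algebras.

\begin{example}\label{E_degenerate}
Let $n=3$, and let $l\in\Z^3$ be nonzero with $\Theta l\in\Z^3$. Choose a skew-symmetric $\Xi=(\xi_{j,k})\ne0$ with $\Xi l=0$. For small $t>0$ the unitary $u^l$ is central in $\mathcal A_{\Theta\pm t\Xi}$. Let $F_\pm$ be a simple quotient of this algebra in which $u^l=\pm1$, and let $w^\pm$ be its generators. The algebra
\[
A=M_2\otimes F_+\otimes F_-\otimes M_{2^\infty}
\]
is simple and has tracial rank zero and a unique trace \cite{Ph}. The triple $v=\diag(w^+,w^-)$ satisfies \eqref{E_exel}, and $\df(v)\to0$ as $t\to0$.

Suppose that, along a sequence $t\to0$, there are $\Theta$-tuples $\tilde v$ with $\|\tilde v-v\|\to0$. The unitary $\tilde v^l$ commutes with $\tilde v$ and is close to $\diag(1,-1)$. After conjugation by a unitary close to $1$, the triple $\tilde v$ is therefore block diagonal, and so $w^+$ is close to a $\Theta$-tuple. As \eqref{E_exel} is necessary for this \cite[Section 4]{HW}, we get $\theta_{j,k}+t\xi_{j,k}=\theta_{j,k}$ for all $j,k$, a contradiction.
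\end{example}

The next lemma is how we verify the spectral condition.

\begin{lemma}\label{L_faithful}
Let $Y$ be a polyhedron, and let $A_m$ be unital $C^*$-algebras with traces $\tau_m$. Let $\phi:C_Y\to\prod_\omega A_m$ be a unital homomorphism, with $\phi(u)$ represented by tuples of unitaries $v^{(m)}$. Suppose that:
\begin{enumerate}
\item the trace $\sigma=(\lim_\omega\tau_m)\circ\phi$ is faithful on $C_Y$;
\item there are traces $\sigma'_m$ on $C_Y$ such that, whenever $p\in M_k(C_Y)$ is a projection and $\phi(p)$ is represented by projections $p_m$, we have $\tau_m(p_m)=\sigma'_m(p)$ for $\omega$-almost all $m$.
\end{enumerate}
Then there are traces $\sigma_m$ on $C_Y$ such that, for every $N$,
\[
\lim_\omega\max_{f\in\mathcal P_N}\|\lambda_{\tau_m,f(v^{(m)})}-\lambda_{\sigma_m,f(u)}\|_\infty=0 .
\]
\end{lemma}

\begin{proof}
Rescale $\sigma$ on each component of $Y$ so that it has the same mass there as $\sigma'_m$, and call the result $\sigma_m$. By (2), $\sigma_m\to\sigma$ along $\omega$. By Proposition \ref{P_structure}, $\sigma_m$ and $\sigma'_m$ agree on $K_0$.

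Fix $f$, and let $a=f(u)\in M_k(C_Y)$. The measures $\mu_m=\mu_{\tau_m,f(v^{(m)})}$ and $\nu_m=\mu_{\sigma_m,a}$ both converge weakly to $\mu_{\sigma,a}$. We claim that for $s<t$ and almost all $m$,
\[
\mu_m(t,\infty)\le\nu_m(s,\infty)\quad\text{and}\quad\nu_m(t,\infty)\le\mu_m(s,\infty).
\]
If the spectrum of $a$ meets $(s,t)$, then $\mu_{\sigma,a}(s,t)>0$ by (1), and the claim follows from weak convergence. Otherwise put $r=(s+t)/2$. Then (2), applied to $\chi_{(r,\infty)}(a)$, gives $\mu_m(r,\infty)=\nu_m(r,\infty)$ for almost all $m$, and the claim follows again.

Applying the claim to consecutive points of a fine finite grid shows that the two eigenvalue functions are uniformly close. The convergence is uniform on $\mathcal P_N$ by compactness and \eqref{E_weyl}.
\end{proof}

\begin{lemma}\label{L_patch}
Let $A\in\mathcal C$, let $v$ be a tuple of unitaries in $A$, and let $\ep>0$. Suppose that for each $\tau\in\partial_eT(A)$ there is a unital homomorphism $C\otimes M_{2^\infty}\to\pi_\tau(A)''$ taking $u\otimes1$ to within $\ep$ of $\pi_\tau(v)$. Then there is a unital homomorphism $\Psi:C\otimes M_{2^\infty}\to A^\omega$ with $\|\Psi(u\otimes1)-v\|\le\ep$.
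\end{lemma}

\begin{proof}
The algebra $C\otimes M_{2^\infty}$ is universal for the $u_j$ and countably many matrix units, subject to polynomial relations $r_1,r_2,\dots$. Let $\mathcal Y$ be the set of sequences $y=(y_i)$ in $A$ with $\|y_j-v_j\|\le\ep$ for $j\le n$ and $\|y_i\|\le1$ for $i>n$. Fix $K$, and put
\[
R(y)=\sum_{i\le K}r_i(y)^*r_i(y),\qquad F(\tau)=\inf_{y\in\mathcal Y}\tau(R(y)).
\]
By Kaplansky's density theorem, the infimum is unchanged if $y$ ranges over the corresponding sequences in $\pi_\tau(A)''$. Thus the upper semicontinuous function $F$ vanishes on $\partial_eT(A)$.

It is also convex. Let $\tau=t\tau_1+(1-t)\tau_2$ with $0<t<1$, and let $y^1,y^2\in\mathcal Y$. Both $\tau_i$ extend to normal traces on $\pi_\tau(A)''$. There is a central projection $z$ in this algebra such that, for $y=zy^1+(1-z)y^2$, the centre-valued trace of $R(y)$ is the minimum of those of $R(y^1)$ and $R(y^2)$. Hence $F(\tau)\le t\tau_1(R(y^1))+(1-t)\tau_2(R(y^2))$. By Bauer's maximum principle, $F=0$.

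By compactness there are $y^1,\dots,y^r\in\mathcal Y$ with $\sup_\tau\min_i\tau(R(y^i))<1/K$. Take projections $p_i$ from CPoU and put $y=\sum p_iy^i$. This satisfies the norm bounds defining $\mathcal Y$, and $\tau(R(y))\le1/K$ for all limit traces. Lifting $y$ with the same norm bounds and choosing a coordinate gives $y^{(K)}\in\mathcal Y$ with $\sup_\tau\tau(R(y^{(K)}))<2/K$. The sequence $(y^{(K)})_K$ defines $\Psi$.
\end{proof}

In the following lifting lemma no uniformity in the fullness is required.

\begin{lemma}\label{L_lift}
Let $Y$ be a polyhedron and $A_m\in\mathcal C$. Put $E_m=(A_m)_\omega$ and $J_m=J_{A_m}$. Let $\Phi:C_Y\to\prod E_m/\bigoplus J_m$ be a unital homomorphism whose coordinates $C_Y\to E_m/J_m$ are full. Then, after finitely many $m$ are omitted, $\Phi$ lifts to a unital homomorphism $C_Y\to\prod E_m$.
\end{lemma}

\begin{proof}
Let $Q=C_Y\oplus\C$ and $\Phi^+(a,z)=\diag(\Phi(a),z)$. The coordinates $\Phi^+_m:Q\to M_2(E_m/J_m)$ are unital and full.

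Suppose that $e\in M_2(E_m)_+$ has full image in the quotient and $b\in M_2(J_m)_+$. Then $b\precsim e$. Indeed, take positive representing sequences $(e_k)$, $(b_k)$. Fullness gives $c>0$ such that $\inf_\tau\mu_{\tau,e_k}(c,\infty)\ge c$ for almost all $k$, while $\sup_\tau\mu_{\tau,b_k}(\gamma,\infty)\to0$ for each $\gamma>0$. By strict comparison, $(b_k-\gamma)_+\precsim(e_k-c)_+$ for almost all $k$. So $(b_k-2\gamma)_+=x_k^*e_kx_k$ with $\|x_k\|$ bounded independently of $k$.

Choose lifts to $\prod M_2(E_m)$ of a countable dense subset of $\Phi^+(Q)$. Their $m$th coordinates generate a separable unital subalgebra of $M_2(E_m)$ with quotient $\Phi^+_m(Q)$. Adjoin elements of $M_2(J_m)$ that witness the comparisons above, for a countable dense set of elements $b$ and for the cut-downs $(e-\gamma)_+$, $\gamma$ rational, of a countable dense set of elements $e$. Repeat this countably many times. We obtain a separable $\mathcal E_m$ with quotient $\Phi^+_m(Q)$ such that, with $I_m=\mathcal E_m\cap M_2(J_m)$,
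\[
b\precsim e\ \text{ in }\mathcal E_m\qquad\text{for all }b\in(I_m)_+,\ e\in(\mathcal E_m)_+\setminus I_m .
\]
For such $e$, the algebra $H=\overline{eI_me}$ is thus full in $I_m$. It is also stable. To see this, let $b,g\in H$ be positive contractions with $gb=b$. The element $e'=(1-g)e(1-g)$ is orthogonal to $b$, belongs to $\overline{e\mathcal E_me}$, and is not in $I_m$. So for each $\gamma>0$ there is $x\in H$ with $x^*x=(b-\gamma)_+$ and $xx^*\perp b$. This is the stability criterion of \cite{HR}. In particular $I_m$ is stable.

Let $\mathcal E$ consist of the sequences in $\prod\mathcal E_m$ whose class modulo $\bigoplus M_2(J_m)$ lies in $\Phi^+(Q)$. We have a unital extension
\[
0\longrightarrow I=\bigoplus I_m\longrightarrow\mathcal E\longrightarrow Q\longrightarrow0 .
\]
If $e=(e_m)\in\mathcal E_+\setminus I$, then $e_m\notin I_m$ for every $m$. Hence $\overline{eIe}=\bigoplus\overline{e_mI_me_m}$ is stable and full in $I$.

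By Theorem \ref{T_uct}, the class in $\operatorname{Ext}(C_Y,I)$ of the restriction of this extension to $C_Y$ vanishes once finitely many $m$ are omitted. So the restriction becomes trivial after adding a trivial extension. Unitising, the extension of $Q$ becomes trivial after adding a unital trivial extension. By Theorem \ref{T_EK} it splits.

We obtain homomorphisms $\psi_m:C_Y\to M_2(E_m)$ lifting $\diag(\Phi,0)$. The differences $\psi_m(1)-\diag(1,0)$ lie in $M_2(J_m)$ and tend to zero. For large $m$, conjugation by unitaries in $1+M_2(J_m)$ that tend to $1$ makes $\psi_m(1)=\diag(1,0)$. This gives the required lift.
\end{proof}

\begin{proposition}\label{P_improve}
For every $\ep>0$ there are $\delta>0$ and $N$ with the following property. Let $v$ be a tuple of unitaries in $A\in\mathcal C$ with $\df(v),\Delta_N(v)<\delta$. Then for all $\delta'>0$ and $N'$ there is a tuple of unitaries $v'$ in $A$ with $\|v'-v\|<\ep$ and $\df(v'),\Delta_{N'}(v')<\delta'$.
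\end{proposition}

\begin{proof}
Suppose that $v^{(m)}$ in $A_m$ are counterexamples with $\delta=1/m$ and $N=m$. We use the notation of Lemma \ref{L_lift}, and omit finitely many $m$ whenever necessary. After passing to a subsequence, $\|f(v^{(m)})\|$ converges for every polynomial $f$. The tuples define a homomorphism $\phi:C\to\prod A_m/\bigoplus A_m$, with kernel $I_{Y_0}$, say. Choose $0<\eta<1/4$ with $2\kappa\eta<\ep$, and take $Y,S,g_x,\beta$ from Lemma \ref{L_spread}.

\emph{A full solution modulo the trace kernel.} By Corollary \ref{C_factor} and Lemma \ref{L_patch}, there are unital homomorphisms
\[
\Psi_m:C\otimes M_{2^\infty}\to E_m/J_m\quad\text{with}\quad\|\Psi_m(u\otimes1)-v^{(m)}\|\to0 .
\]
Since $A_m$ is simple, it embeds in $E_m/J_m$. Therefore $\|\Psi_m(a\otimes1)\|\to\|\phi(a)\|$ for $a\in C$. Apply this to a function that is $0$ on $Y_0$ and $1$ off the interior of $Y$. It follows that $\Psi_m$ factors through $C_Y\otimes M_{2^\infty}$ for large $m$.

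For $x\in S$, represent $\phi(g_x)$ by positive elements $b_m\in A_m$. Then $\|b_m\|\to1$ and $\|b_m-\Psi_m(g_x\otimes1)\|\to0$. So for large $m$ we have $0\ne(b_m-\frac12)_+\precsim\Psi_m(g_x\otimes1)$, and $\Psi_m(g_x\otimes1)$ is a full element. Embed $C[0,1]$ unitally in $M_{2^\infty}$, and let $h$ be the identity function. By Lemma \ref{L_spread}(2) and the simplicity of $M_{2^\infty}$, the map $\Psi_m\circ\beta:C_Y\to E_m/J_m$ is full.

\emph{Lifting.} Lift $\Psi_m(u_j\otimes1)$ to $a_j^{(m)}\in E_m$ with $\|a_j^{(m)}-v_j^{(m)}\|\to0$. Lift $\Psi_m(1\otimes h)$ to a positive contraction $h_m\in E_m$ with $\|[h_m,a_j^{(m)}]\|<1/m$ for all $j$. To achieve this, compress any positive contractive lift by $(1-e)^{1/2}$, with $e$ taken from a quasicentral approximate unit of $J_m$.

These elements satisfy the relations of $C\otimes C[0,1]$ modulo $\prod J_m$ and modulo $\bigoplus E_m$. The intersection of these two ideals is $\bigoplus J_m$. So they define a unital homomorphism
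\[
\Phi_0:C\otimes C[0,1]\to\prod E_m\Big/\bigoplus J_m .
\]
It vanishes on $I_Y\otimes C[0,1]$, since it does so modulo each of the two ideals. By Lemma \ref{L_lift}, $\Phi_0\circ\beta$ lifts to unital homomorphisms $\psi_m:C_Y\to E_m$. For large $m$ we have $\|\psi_m(u)-v^{(m)}\|<\ep$.

By Lemma \ref{L_spread}(1), $(\psi_m)$ is homotopic to $\phi$ as a map into $\prod E_m/\bigoplus E_m$. Hence for each projection $p\in M_k(C_Y)$ and all large $m$, the projection $\psi_m(p)$ is equivalent to one in $M_k(A_m)$. As $K_0(C_Y)$ is finitely generated, we can fix $m$ so large that, with $A=A_m$ and $\psi=\psi_m$, the group $\psi_*K_0(C_Y)$ lies in the image of $K_0(A)\to K_0(A_\omega)$.

\emph{The improved tuples.} Represent $\psi(u)$ by tuples of unitaries $w^{(k)}$ in $A$. Then $\lim_\omega\df(w^{(k)})=0$ and $\lim_\omega\|w^{(k)}-v^{(m)}\|<\ep$. Let $(\tau_k)$ be any sequence of extremal traces on $A$. We check the hypotheses of Lemma \ref{L_faithful} for $\psi$.

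Condition (1) holds because $\psi$ is full modulo $J_A$. For (2), let $\sigma'_k$ be the composition of $\psi$ with the limit trace given by the constant sequence $\tau_k,\tau_k,\dots$. If $\psi_*[p]$ is the image of $y\in K_0(A)$, then $\sigma'_k(p)=\tau_k(y)$. Also, projections $p_k$ representing $\psi(p)$ have class $y$ for almost all $k$. So (2) holds.

Since $(\tau_k)$ was arbitrary, the lemma gives $\lim_\omega\Delta_{N'}(w^{(k)})=0$ for every $N'$. Thus $v^{(m)}$ is not a counterexample after all.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T_main}]
Let $(\delta_i,N_i)$ be given by Proposition \ref{P_improve} for $2^{-i}\ep$, $i\ge1$, with $\delta_i\to0$. Put $\delta=\delta_1$ and $N=N_1$. Starting from $v^1=v$, we obtain tuples $v^i$ with $\df(v^i),\Delta_{N_i}(v^i)<\delta_i$ and $\|v^{i+1}-v^i\|<2^{-i}\ep$. Their limit is a $\Theta$-tuple within $\ep$ of $v$.

Conversely, let $\psi:C\to A$ be unital with $\|\psi(u)-v\|\le\ep$. Then $\df(v)\le4\ep$. Taking $\sigma=\tau\circ\psi$ and using \eqref{E_weyl} gives $\Delta_N(v)\le\ep$.
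\end{proof}

We now pass to index conditions. For a projection $p\in M_k(C)$, fix a self-adjoint polynomial $f_p$ with $\|f_p(u)-p\|<1/8$. If $\df(v)$ is small enough, then $1/2$ is not in the spectrum of $f_p(v)$, and we put
\[
\ind_p(v)=[\chi_{(1/2,\infty)}(f_p(v))]\in K_0(A).
\]
Fix projections $p_1,\dots,p_r$ whose classes generate $K_0(C)$, and let $\tau_\Theta$ be the canonical trace. The \emph{index conditions} are
\begin{equation}\label{E_index}
\tau(\ind_{p_i}(v))=\tau_\Theta(p_i)\qquad(1\le i\le r,\ \tau\in T(A)).
\end{equation}
All traces on $C$ agree on $K_0(C)$, so \eqref{E_index} holds for every tuple sufficiently close to a $\Theta$-tuple. By \cite{Ell}, $K_0(C)\cong\Z^{2^{n-1}}$ has a basis whose traces are $1$ and the Pfaffians of the even principal submatrices of $\Theta$. For $n=3$ and small defect, \eqref{E_index} is equivalent to \eqref{E_exel}, by \cite[Proposition 3.4 and Theorem 4.14]{HW}.

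\begin{corollary}\label{C_index}
Let $n$ and $\Theta$ be arbitrary, and let $\tau_0$ be a faithful trace on $\AT$. For every $\ep>0$ there are $\delta>0$ and $N$ such that every tuple of unitaries $v$ in an algebra $A\in\mathcal C$ satisfying $\df(v)<\delta$, \eqref{E_index}, and \eqref{E_moment} for all traces, is within $\ep$ of a $\Theta$-tuple. If $\Theta$ is non-degenerate, \eqref{E_moment} can be omitted.
\end{corollary}

\begin{proof}
Suppose that $v^{(m)}$ in $A_m$ are counterexamples with $\delta=1/m$ and $N=m$. They define $\phi:C\to\prod_\omega A_m$. Let $\tau_m$ be any extremal traces. Then $(\lim_\omega\tau_m)\circ\phi=\tau_0$, by \eqref{E_moment} or, in the non-degenerate case, by uniqueness of the trace. By \eqref{E_index}, condition (2) of Lemma \ref{L_faithful} holds with $Y=X$ and $\sigma'_m=\tau_\Theta$. So $\lim_\omega\Delta_{N'}(v^{(m)})=0$ for every $N'$, contradicting Theorem \ref{T_main}.
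\end{proof}

\begin{remark}
Our arguments give no explicit values for $\delta$ and $N$. For four or more unitary matrices, Theorem \ref{T_weyl} is still a complete criterion for unitary equivalence, since its hypotheses are necessary. In that case, however, it involves $K$-theory with finite coefficients as well as eigenvalues.
\end{remark}

\section{Stability of rotation relations in purely infinite simple $C^*$-algebras}

In \cite[Section 6]{HW}, stability in nuclear purely infinite simple algebras is proved for rational and for non-degenerate $\Theta$. For the remaining matrices an injectivity condition is assumed there. Lemma \ref{L_spread} removes it. We use the following theorem of Lin.

\begin{theorem}[{\cite[Theorem 7.5]{Lin04}}]\label{T_lin}
Let $Q$ be unital, separable and nuclear, satisfy the UCT, and have finitely generated $K$-theory. For each finite $\mathcal F\subset Q$ and $\ep>0$ there are a finite $\mathcal G\subset Q$ and $\delta>0$ with the following property. Let $L$ be a completely positive contraction from $Q$ to a unital nuclear purely infinite simple $C^*$-algebra, with $\|L(ab)-L(a)L(b)\|<\delta$ and $\|L(a)\|\ge\|a\|/2$ for $a,b\in\mathcal G$. Then $L$ is within $\ep$ of a homomorphism on $\mathcal F$.
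\end{theorem}

\begin{theorem}
Let $n$ and $\Theta$ be arbitrary. For every $\ep>0$ there is $\delta>0$ such that every tuple of unitaries $v$ with $\df(v)<\delta$ in a unital nuclear purely infinite simple $C^*$-algebra is within $\ep$ of a $\Theta$-tuple.
\end{theorem}

\begin{proof}
Suppose that $v^{(m)}$ in $A_m$ are counterexamples with $\delta=1/m$. Passing to subalgebras, we may assume that the $A_m$ are separable. Let $\phi:C\to\prod_\omega A_m$ be the resulting homomorphism, with kernel $I_{Y_0}$. Take $Y$ and $\beta$ from Lemma \ref{L_spread}, with $2\kappa\eta<\ep$. Embed $C[0,1]$ unitally in $\mathcal O_\infty$, and put
\[
\phi'=(\phi\otimes\mathrm{id})\circ\beta:C_Y\to\prod_\omega(A_m\otimes\mathcal O_\infty).
\]
Since $\phi(g_x)\ne0$ for $x\in S$, Lemma \ref{L_spread}(2) shows that $\phi'$ is injective. By the Choi--Effros lifting theorem and Theorem \ref{T_lin}, for almost all $m$ there is a $\Theta$-tuple in $A_m\otimes\mathcal O_\infty$ at distance less than $\ep$ from $v^{(m)}\otimes1$. There are isomorphisms $A_m\otimes\mathcal O_\infty\to A_m$ taking $v^{(m)}\otimes1$ arbitrarily close to $v^{(m)}$ \cite{KP}. This is a contradiction.
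\end{proof}

\end{document}
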